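\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem*{rema*}{Remark}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sS}{\mathsf{S}}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{Toric manifolds with a unique K\"ahler structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32Q15, 14M25; Secondary 14E30, 57S12}
\keywords{toric manifold, cohomological super-rigidity, Hirzebruch--Kodaira
theorem, extremal contraction, Todd genus}

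\begin{abstract}
A toric manifold is cohomologically super-rigid if its cohomology ring
determines it as a variety among toric manifolds. We find toric manifolds that
are determined by their topology among all compact K\"ahler manifolds. Let
$X^n_a$ be the blow-up of the bundle $\CP(\cO\oplus\cO(a))$ over $\CP^{n-1}$
along a hyperplane of its negative section. We prove that (1) for every
$a\ge 50$, the only compact K\"ahler manifold with the integral cohomology ring
of $X^3_a$ is $X^3_a$, and (2) for every even $n\ge 60$ and exponentially many
$a$, the only compact K\"ahler manifold homeomorphic to $X^n_a$ is $X^n_a$. Thus
the theorem of Hirzebruch, Kodaira and Yau on $\CP^n$ holds for infinitely many
simply connected threefolds, and for many simply connected manifolds in each
large even dimension.
\end{abstract}
\maketitle

\section{Introduction}

By a \emph{toric manifold} we mean a smooth complete toric variety over the
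complex numbers. The cohomological rigidity problem of Masuda and Suh \cite{MS}
asks how much of a toric manifold is remembered by its integral cohomology ring.
The ring determines the diffeomorphism type of a Bott manifold \cite{CHJ}, but Fu,
Gong, Ivanov and Li \cite{FGIL} have shown that in general it does not even
determine the homotopy type.

At the other extreme, the ring may remember the variety. Hasui, Kuwata, Masuda
and Park \cite{HKMP} call a toric manifold \emph{cohomologically super-rigid} if
every toric manifold with the same cohomology ring is isomorphic to it, and they
find infinitely many such manifolds over an $n$-cube with one vertex cut. Cho
\cite{Cho} proves that toric Fano manifolds are distinguished by their cohomology
rings together with their Chern classes. In these results both manifolds are
toric, and the proofs use this throughout. We ask whether a toric manifold can be
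recognized when the other manifold is only assumed to be K\"ahler.

For $\CP^n$ this is a classical question. Hirzebruch and Kodaira \cite{HK} and Yau
\cite{Yau} proved that a compact K\"ahler manifold homeomorphic to $\CP^n$ is
biholomorphic to it; see \cite{LW}, \cite{De}, \cite{Li} for weaker hypotheses.
Brieskorn \cite{Br} proved the same for quadrics of odd dimension. For quadrics of
even dimension his argument leaves the possibility of an ample canonical bundle.
Some Fano threefolds have also been treated, see \cite{CP}. We have not found in
the literature an infinite family of simply connected examples in a fixed
dimension, nor a simply connected example of even dimension $n\ge4$ other than
$\CP^n$.

To state the results, let $n\ge3$, $a\ge1$, and let $P_a$ be the projective bundle
$\CP(\cO\oplus\cO(a))$ over $\CP^{n-1}$. It has a section with normal bundle
$\cO(-a)$. We define $X^n_a$ to be the blow-up of $P_a$ along a hyperplane of this
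section. It is a projective toric manifold with $b_2=3$, and its cohomology ring
determines $a$. Varieties of this kind, for small $a$, appear in the work of
Casagrande and Druel \cite{CD} on Fano manifolds. Our first theorem is proved in
Section~\ref{sec:three}.

\begin{theo}\label{theo:main1}
Let $a\ge 50$. If $Y$ is a compact K\"ahler manifold such that $H^*(Y;\Z)$ and
$H^*(X^3_a;\Z)$ are isomorphic as graded rings, then $Y$ is biholomorphic to
$X^3_a$.
\end{theo}

The second theorem is proved in Sections~\ref{sec:todd} and~\ref{sec:even}.

\begin{theo}\label{theo:main2}
Let $n$ be even and let $Y$ be a compact K\"ahler manifold. Suppose that there is a
graded ring isomorphism $H^*(Y;\Z)\cong H^*(X^n_a;\Z)$ preserving the Pontryagin
classes. Then $Y$ is biholomorphic to $X^n_a$ in each of the following cases.
\begin{enumerate}
\item $n\ge 60$ and $n^3\le a\le (5/4)^n-1$.
\item $n\ge4$, $a=k^n-1$ for an integer $k\ge3$, and $K_Y$ is not nef.
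\end{enumerate}
\end{theo}

\begin{rema*}
By Novikov's theorem on rational Pontryagin classes, Theorem~\ref{theo:main2}
applies whenever $Y$ is homeomorphic to $X^n_a$. The interval in (1) is nonempty
for every $n\ge60$. Case (2) gives an infinite family in every even dimension
$n\ge 4$, with an exception like the one in Brieskorn's theorem. We are not able
to remove that exception, and we prove nothing for odd $n\ge5$.
\end{rema*}

The theorems have two consequences.

(1) There are infinitely many closed simply connected $6$-manifolds on which
exactly one K\"ahler complex structure exists, up to biholomorphism.

(2) In even complex dimension $n$, the number of closed simply connected manifolds
with this property grows at least exponentially in $n$.

The intersection form of $X^n_a$ is a sum of three $n$th powers. For large $a$ this
excludes all Mori contractions of $Y$ except smooth blow-downs in codimension two
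and conic bundles. The use of Mori theory in such problems is described in
\cite{CP}, and exceptional divisors are studied through the cubic form of a
threefold in \cite{CT}. The harder point in high dimension is that $Y$ has a
contraction at all. As in \cite{HK}, we regard the equality $\chi(\cO_Y)=1$ as an
equation for $K_Y$. Here it has three unknowns. We rewrite it as a relation among
three lattice point counts, and use convexity to show that it has only one
solution with $K_Y^n\ge0$, up to sign. A Chern number inequality then excludes
this solution, as in \cite{Yau}.

Section~\ref{sec:prelim} describes the cohomology of $X^n_a$ and lists the results
we need from Mori theory. Section~\ref{sec:contr} determines the possible
contractions, and Section~\ref{sec:three} deals with threefolds. In
Section~\ref{sec:todd} we study the Todd genus and show that $K_Y$ is not nef in
case (1) of Theorem~\ref{theo:main2}. Section~\ref{sec:even} completes the proof of
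that theorem.

We use the same letter for a divisor and its cohomology class, and we identify a
class of top degree with its integral.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{The cohomology of $X^n_a$.}
Let $\Sigma_\pm\subset P_a$ be disjoint sections with normal bundles
$\cO(\pm a)$, and let $F\subset P_a$ be the preimage of a hyperplane. Then
$X=X^n_a$ is the blow-up along $\Sigma_-\cap F$. Let $D_0$, $D_2$, $D_3$ be the
strict transforms of $\Sigma_-$, $F$, $\Sigma_+$, and let $D_1$ be the exceptional
divisor. The other $n-1$ invariant divisors have the class $H$ pulled back from
$\CP^{n-1}$. Contracting $D_2$ in place of $D_1$ shows that $X$ is also the blow-up
of $P_{a+1}$ along a hyperplane of a section with normal bundle $\cO(a+1)$.

We have $H=D_1+D_2$ and $D_3=D_0+D_1+aH$. Put $e_0=-D_0/(a+1)$, $e_2=D_3/a$ and
$e_1=H-e_0-e_2$, and write $(u_0,u_1,u_2)$ for $\sum u_ie_i$. Then
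\[
D_1=(1,-a,0),\qquad D_2=(0,a+1,1),\qquad c_1(X)=(n-a-1,\,n,\,n+a),
\]
and $H^2(X;\Z)$ is the lattice
\[
\Lambda=\{u\in\Z^3\mid u_0\equiv u_1 \bmod (a+1),\quad u_1\equiv u_2\bmod a\}.
\]
The relations $D_0D_2=D_0D_3=D_1D_3=0$ say that $e_ie_j=0$ for $i\ne j$. From
$D_iD_{i+1}H^{n-2}=1$ we obtain
\begin{equation}\label{eq:form}
u^n=\sum_{i=0}^2\gamma_iu_i^n=-\frac{u_0^n}{a+1}-\frac{u_1^n}{a(a+1)}+\frac{u_2^n}{a}.
\end{equation}
The ring $H^*(X;\Z)$ is torsion-free and generated by $\Lambda$. Consider the three
lists of $n+1$ integers
\[
W_0=(1,\dots,1,a+1),\quad W_1=(1,\dots,1,a,a+1),\quad W_2=(1,\dots,1,a).
\]
The total Pontryagin class is $(1+H^2)^{n-1}\prod(1+D_i^2)$, that is,
\begin{equation}\label{eq:pont}
p(X)=\prod_{i=0}^2\prod_{w\in W_i}(1+w^2e_i^2).
\end{equation}
Thus $p_1(X)=\sum q_ie_i^2$, where $q_i=\sum_{w\in W_i}w^2$.

Similarly, the classes $e_\pm=\pm\Sigma_\pm/b$ on $P_b$ satisfy $e_-e_+=0$ and
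$e_\pm^n=\pm1/b$. In the coordinates $(u_-,u_+)$ the lattice is given by
$u_-\equiv u_+\bmod b$, we have $H=(1,1)$ and $c_1(P_b)=(n-b,n+b)$, and
\eqref{eq:pont} holds with two lists equal to $(1,\dots,1,b)$. The pull-back of
$(u_-,u_+)$ to $X$ is $(u_-,u_-,u_+)$ for $b=a$ and $(u_-,u_+,u_+)$ for $b=a+1$.

\medskip
\noindent\textbf{Mori theory.}
Let $Y$ be a projective manifold of dimension $n$. If $K_Y$ is not nef, then $Y$ has
a contraction of a $K_Y$-negative extremal ray, which we call an \emph{extremal
contraction}. The classes pulled back from its target are those that vanish on the
ray. We use three further results.

\begin{theo}[\cite{An}, {\cite[Theorem 1.2]{Wi}}]\label{theo:ando}
If all fibers of an extremal contraction of $Y$ have dimension at most one, then its
target is smooth, and it is either a blow-up along a submanifold of codimension two
or a conic bundle.
\end{theo}

\begin{theo}[Miyaoka--Mori, see {\cite[II.5.8]{Ko}}]\label{theo:mm}
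Let $V$ be a normal projective variety, $A$ an ample Cartier divisor, and $C$ a smooth
complete curve in the smooth locus of $V$ with $-K_V\cdot C>0$. Then $V$ contains a
rational curve $\Gamma$ with
$A\cdot\Gamma\le 2\dim V\,(A\cdot C)/(-K_V\cdot C)$.
\end{theo}

\begin{theo}[Miyaoka \cite{Mi}]\label{theo:miyaoka}
If $K_Y$ is nef, then $(3c_2(Y)-K_Y^2)K_Y^{n-2}\ge0$. Equivalently,
$3p_1(Y)K_Y^{n-2}\le K_Y^n$.
\end{theo}

In particular, a projective threefold with $\chi(\cO_Y)=-K_Yc_2(Y)/24>0$ has an
extremal contraction.

\section{Extremal contractions}\label{sec:contr}

\begin{defi}
A compact K\"ahler manifold $Y$ of dimension $n\ge3$ is \emph{diagonal} if
$b_2(Y)\ge2$ and $H^*(Y;\Q)$ is generated by a basis $\{e_i\}$ of $H^2(Y;\Q)$ with
$e_ie_j=0$ for $i\neq j$. We scale the basis so that the dual basis $\{x_i\}$
consists of primitive integral homology classes. The least positive integer $d_i$
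for which $d_ie_i$ is integral is called a \emph{period} of $Y$.
\end{defi}

By Poincar\'e duality $e_i^n\ne0$. The Hessian of the form $u\mapsto u^n$ is a
nonzero multiple of $\prod u_i^{n-2}$, so the lines $\Q e_i$ are determined by the
ring and the form has a finite automorphism group. The periods of $X^n_a$ are $a+1$,
$a(a+1)$ and $a$.

\begin{lemm}\label{lemm:proj}
If $Y$ is diagonal, then $H^{p,q}(Y)=0$ for $p\ne q$. Hence $Y$ is projective and
$\chi(\cO_Y)=1$.
\end{lemm}

\begin{proof}
The Hodge decomposition defines a circle action on $H^2(Y;\R)$ preserving the form
$u^n$. This action is trivial, so $H^2=H^{1,1}$, and $H^2$ generates the ring.
\end{proof}

\begin{prop}\label{prop:contr}
Let $Y$ be diagonal with all periods at least $2n-1$. Then every extremal contraction
of $Y$ is a blow-up of a projective manifold along a submanifold of codimension two,
or a conic bundle over a projective manifold. The second case occurs only if
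$b_2(Y)=2$.
\end{prop}

\begin{proof}
For a conic bundle the form $u^n$ vanishes on a hyperplane. A diagonal form with at
least three terms is irreducible, and this gives the last statement. By
Theorem~\ref{theo:ando}, it remains to exclude a fiber containing an irreducible
surface $S$.

Let $\lambda$ span the ray. Classes in $\lambda^\perp$ are numerically trivial on $S$,
so $u\cdot v\cdot S$ is a fixed positive multiple of
$(u\cdot\lambda)(v\cdot\lambda)$. Since $e_ie_j=0$, only one $e_i$ is nonzero on
$\lambda$, say $e_1$. The pull-backs $L$ of ample classes of the target fill an open
subset of $\lambda^\perp$, which is spanned by the $e_j$ with $j\ne1$. A general $L$
has $L^n\ne0$, so the contraction is birational.

Let $E$ be a component of the exceptional locus and $k=\dim E$. Then
$0=L^k\cdot E=\sum_{j\ne1}L_j^k\,(e_j^k\cdot E)$ for all such $L$. Hence
$e_j^k\cdot E=0$ for $j\neq 1$, and so $e_j\cdot[E]=0$ by Poincar\'e duality. Therefore
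$L\cdot [E]=0$, and $E$ is mapped to a point.

Suppose that the exceptional locus has codimension at least two, and let $U$ be its
complement. We argue as in the Hodge index theorem for nef and big divisors
\cite{Luo}. The intersection $S'$ of $n-2$ general members of a large multiple of $L$
is a smooth projective surface in $U$. The restrictions
$H^2(Y;\Q)\to H^2(U;\Q)\to H^2(S';\Q)$ are injective, the second by the Lefschetz
theorem for general hyperplane sections of smooth quasi-projective varieties
\cite[Part II, 1.2]{GM}. On $S'$ we have $e_1L=e_1^2=0$, so $e_1|_{S'}=0$ by the Hodge
index theorem. This is a contradiction.

Thus $E$ is a divisor. Its class is $me_1$ with $|m|\ge2n-1$. Choose an integral class
$A$ with $A\cdot\lambda>0$ and $|A\cdot x_1|=1$. It is ample on $E$. Both $K_Y$ and $E$
are negative on $\lambda$, so $K_E\equiv-\nu A$ with $\nu\ge |m|+1\geq 2n$. The
canonical divisor of the normalization $\tilde E$ is the pull-back of $K_E$ minus an
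effective divisor. So a general complete intersection curve $C\subset\tilde E$ has
$-K_{\tilde E}\cdot C\ge 2n\,A\cdot C$. Theorem~\ref{theo:mm} gives a curve $\Gamma$
with $A\cdot\Gamma<1$, which is impossible.
\end{proof}

Now let $Y$ have the integral cohomology ring of $X^n_a$. We identify the two rings,
and we assume that the fundamental classes agree. Let $Y\to Y'$ be the blow-up of a
projective manifold along a connected submanifold $Z$ of codimension two. Let $y$ be
the class of the exceptional divisor $E$, and $\lambda$ the class of a fiber of
$E\to Z$. Then $y\cdot\lambda=-1$, $H^2(Y';\Z)=\lambda^\perp$, and
$\Lambda=\lambda^\perp\oplus\Z y$.

For $\{i,j,l\}=\{0,1,2\}$ with $i<j$, define pairwise coprime integers
$m,m_i,m_j$ as follows.
\[
\begin{array}{c|ccc}
(i,j)&m&m_i&m_j\\ \hline
(0,1)&a+1&1&a\\
(1,2)&a&a+1&1\\
(0,2)&1&a+1&a
\end{array}
\]
Then $\Lambda$ is given by $u_i\equiv u_j\bmod m$, $u_i\equiv u_l\bmod m_i$ and
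$u_j\equiv u_l\bmod m_j$. Moreover $|\gamma_i|=1/(mm_i)$, $|\gamma_j|=1/(mm_j)$ and
$|\gamma_l|=1/(m_im_j)$.

\begin{lemm}\label{lemm:blowdown}
There are a pair $(i,j)$ and coprime nonzero integers $r,s$ such that $y_l=0$ and
\begin{equation}\label{eq:lambda}
\lambda=\pm\frac{sx_i-rx_j}{\gcd(r-s,m)},\qquad
\gamma_iy_ir^{n-1}+\gamma_jy_js^{n-1}=0 .
\end{equation}
The manifold $Y'$ is diagonal with $b_2(Y')=2$, and $Z$ has the Betti numbers of
$\CP^{n-2}$. One of the two coordinates of $Y'$ is $x_l$. If $x$ is the other, then
$H^2(Y';\Z)$ is given by $x_l\equiv\mu x\bmod d$, where $d=m_im_j$ and $\mu$ is prime
to $d$. In particular both periods of $Y'$ equal $d$.
\end{lemm}

\begin{proof}
The form $yL^{n-1}=\sum\gamma_vy_vL_v^{n-1}$ vanishes for $L\in\lambda^\perp$, so it has
at most two terms. If it had one, then $y^2L^{n-2}$ would vanish on $\lambda^\perp$ as
well. But $y^2L^{n-2}=-L^{n-2}\cdot Z<0$ when $L$ is ample on $Y'$. So it has two terms,
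and $\lambda$ is proportional to $sx_i-rx_j$ with $rs\ne0$. The values of $sx_i-rx_j$ on
$\Lambda$ generate $\gcd(r-s,m)\Z$, and $\lambda$ is primitive. This proves
\eqref{eq:lambda}.

The classes $e_l$ and $re_i+se_j$ generate a subring of $H^*(Y';\Q)$ of dimension two in
each degree $2k$ with $0<k<n$. Since $b_{k}(Y)=b_k(Y')+b_{k-2}(Z)$, this subring is all
of $H^*(Y';\Q)$, and $Z$ has the stated Betti numbers. As $y_l=0$, the class $x_l$ is
still primitive on $\lambda^\perp$. So $\lambda^\perp$ is a sublattice of $\Z^2$ that maps
onto both factors, and its least positive multiple of $e_l$ is $de_l$. The last
statements follow.
\end{proof}

\section{Classification in dimension three}\label{sec:three}

In this section $n=3$, $a\ge50$, and $Y$ is as in Theorem~\ref{theo:main1}. Changing the
sign of the isomorphism on $H^2$ if necessary, we may assume that it preserves the
fundamental class. We write $\Delta$ for the discriminant of a binary cubic form,
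normalized by
\[
\Delta(At^3+3Btt'^2+Ct'^3)=A^2C^2+4AB^3 .
\]
Passing to a sublattice of index $k$ multiplies $\Delta$ by $k^6$.

Let $Y\to Y'$ be a blow-up as in Lemma~\ref{lemm:blowdown}. The curve $Z$ is rational.
Write the cubic form of $Y'$ as
\begin{equation}\label{eq:cubic}
(\beta x^3-x'^3)/d,\qquad x'=\pm x_l .
\end{equation}
After a change of sign of $\mu$, the lattice is $x'\equiv\mu x \bmod d$. The number
$\beta$ is a nonzero integer, being the product of the class $(x,x')=(d,0)$ with the square
of a class having $x=1$.

\begin{lemm}\label{lemm:conic}
Every extremal contraction of $Y'$ is a projective bundle $\CP(\cE)\to\CP^2$ with
$c_1(\cE)^2-4c_2(\cE)=d^2$. After ordering the coordinates and choosing their signs, we may
call them $x_-,x_+$ so that the cubic form is $(u_+^3-u_-^3)/d$, the pull-back of a line is
$H=(1,1)$, and the relative anticanonical class is $T=(-d,d)$.
\end{lemm}

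\begin{proof}
Proposition~\ref{prop:contr} applies to $Y'$. Suppose first that $Y'$ is the blow-up of a
threefold $V$ along a curve. The curve is rational because $b_3(Y')=0$. Since $b_2(V)=1$ and
$\chi(\cO_V)=1$, the threefold $V$ is Fano. Let $\iota$ be its index, $D$ the cube of its ample
generator, and $\delta$ the degree of the curve. By the classification \cite{IP}, we have
$D\le22,5,2,1$ for $\iota=1,2,3,4$, so $D^2\iota^3\le484$. The discriminant of $Y'$ is
\[
D^2(\iota\delta-2)^2-4D\delta^3\le D^2\iota^2\delta^2-4D\delta^3\le D^4\iota^6/108<2500 .
\]
By \eqref{eq:cubic} it equals $\beta^2d^2\ge a^2$, a contradiction.

So the contraction is a conic bundle over a smooth surface $M$ with $b_1=0$ and $b_2=1$. Let
$H$ be the pull-back of an ample generator of $H^2(M;\Z)$ modulo torsion. Then $H^2$ is the
class of a fiber and $H^3=0$. Hence $\beta=\rho^3$ for an integer $\rho$, which we may take
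positive, and $H$ has coordinates $(x,x')=N(1,\rho)$ with $N\in\Z$. We have
\[
H^2=N\rho^2\cdot N(\rho x-x')/d ,
\]
and the last factor is integral because $N\rho\equiv\mu N\bmod d$. A fiber has anticanonical
degree two, so $\rho=1$ and $|N|\le2$.

Suppose $|N|=2$. Then $\mu\not\equiv1\bmod d$, since otherwise $H^2$ is divisible by four. So
$\mu\equiv1+d/2\bmod d$, and $4$ divides $d$ because $\mu$ is prime to $d$. Then
$\mu^3\not\equiv1\bmod d$, and \eqref{eq:cubic} is not integral. Hence $N=\pm1$ and
$\mu\equiv1\bmod d$. We take $(x_-,x_+)=(x',x)$ if $N=1$ and $(-x,-x')$ if $N=-1$.

The class $(x_+-x_-)/d$ of a fiber is primitive, so there are no singular fibers. The class of
$Z$ is a multiple of $x$, because $y_l=0$. Thus $Z$ is not a fiber and $M$ contains a rational
curve. By \cite{Yau}, a projective surface with the Betti numbers of $\CP^2$ is $\CP^2$ or a
ball quotient. Therefore $M=\CP^2$ and $Y'=\CP(\cE)$. Finally,
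$T^2=(c_1(\cE)^2-4c_2(\cE))H^2$ and $T$ has degree two on a fiber. This forces $T=(-d,d)$.
\end{proof}

\begin{lemm}\label{lemm:center}
In the situation of Lemma~\ref{lemm:conic}, the curve $Z$ is a section over a line of $\CP^2$.
Either $d=a$ and $T\cdot Z=-a$, or $d=a+1$ and $T\cdot Z=a+1$.
\end{lemm}

\begin{proof}
We have $Z=\delta x_\pm$ with $\delta=H\cdot Z>0$. We compute the discriminant of the lattice
$\{u\in\Lambda\mid u_l=0\}$ in two ways. It has index $md$ in $\Z e_i\oplus\Z e_j$, so
$\Delta=(\gamma_i\gamma_j)^2(md)^6=m^2d^4$. It also has the basis $\{de_\pm,y\}$, where $e_\pm$
is dual to $x_\pm$. Here
\[
(de_\pm)^3=\pm d^2,\quad (de_\pm)^2y=0,\quad de_\pm y^2=-d\delta,\quad
-y^3=-K_{Y'}\cdot Z-2=(3\pm d)\delta-2 .
\]
Comparing the two values, we obtain
\begin{equation}\label{eq:disc}
\big((3\pm d)\delta-2\big)^2\mp4d\delta^3=m^2 .
\end{equation}
The pair $(d,m)$ is $(a,a+1)$, $(a+1,a)$ or $(a(a+1),1)$, so $0<m\le d+1$.

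With the lower sign, the left side of \eqref{eq:disc} increases with $\delta$ and equals
$(d+1)^2$ at $\delta=1$. Hence $\delta=1$ and $d=a$.

With the upper sign, put $k=d+6-4\delta$. The left side is
$G=d\delta(k\delta-4)+(3\delta-2)^2$. If $k<0$, then $G\le(9-d)\delta^2<0$. If $k=0$, then
$9\delta<4d$ and again $G<0$. Suppose $k\ge1$ and $\delta\ge2$. Then
\[
\delta(k\delta-4)-(d+3)=k(\delta^2-1)-8\delta+3>0 ,
\]
since either $\delta\ge8$ or $k\ge28$. So $G>d(d+3)>m^2$. Therefore $\delta=1$, $m=d-1$ and
$d=a+1$. In both cases $H\cdot Z=1$, so $Z$ is a section over a line.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main1}]
By Lemma~\ref{lemm:proj}, Theorem~\ref{theo:miyaoka} and Proposition~\ref{prop:contr}, there is
a blow-down $Y\to Y'$ as above. Since $\chi(\cO_{Y'})=1$, the threefold $Y'$ also has an extremal
contraction. So $Y'=\CP(\cE)$, and $Z$ is a section over a line $\ell$. Its self-intersection
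number in the ruled surface over $\ell$ is $T\cdot Z$.

If this number is $a+1$, we contract the strict transform of the ruled surface. This elementary
transformation presents $Y$ as the blow-up of another $\CP^1$-bundle over $\CP^2$ along a section
over $\ell$ with self-intersection number $-a$. Lemmas~\ref{lemm:conic} and~\ref{lemm:center}
apply to the new presentation. So we may assume that $T\cdot Z=-a$ and $d=a$.

Twist $\cE$ so that $c_1(\cE)=-a$ and $c_2(\cE)=0$. Then $\cE|_\ell\cong\cO\oplus\cO(-a)$. A
semistable bundle of rank two on $\CP^2$ has $c_1^2\le4c_2$, see \cite{OSS}, so $\cE$ is unstable.
Let $k$ be maximal with $H^0(\cE(-k))\ne0$. Then $k>-a/2$, and a nonzero section of $\cE(-k)$
vanishes on a finite scheme of length $k(k+a)$. Hence $k\ge0$. Restriction to $\ell$ gives
$k\le0$. Thus the section has no zeros, and $\cE\cong\cO\oplus\cO(-a)$. The curve $Z$ is the unique
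negative section over $\ell$, so $Y\cong X^3_a$.
\end{proof}

\section{The Todd genus in even dimensions}\label{sec:todd}

From now on $n\ge4$ is even, $a\ge5n$, and $Y$ is a compact K\"ahler manifold with the integral
cohomology ring and the Pontryagin classes of $X=X^n_a$. Both cases of
Theorem~\ref{theo:main2} have $a\ge5n$.

For a K\"ahler class $\omega$, the form $L\mapsto L^2\omega^{n-2}$ has signature $(1,2)$. Since $n$
is even, \eqref{eq:form} shows that the fundamental classes of $X$ and $Y$ agree. The ring is
generated in degree two, so it determines $Sq^2$, and hence $w_2$ by the Wu formula. Thus
$c_1(Y)\equiv c_1(X)\bmod2\Lambda$. If $K=(\kappa_0,\kappa_1,\kappa_2)$ is any class congruent to
$c_1(X)$ modulo $2\Lambda$, then
\begin{equation}\label{eq:parity}
\kappa_1\equiv n\bmod 2,\quad \kappa_1-\kappa_0\equiv a+1\bmod 2(a+1),\quad
\kappa_2-\kappa_1\equiv a\bmod 2a .
\end{equation}

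Define $\chi(K)=\int e^{K/2}\hat A(X)$, an even function of $K$. By the Riemann--Roch theorem,
$\chi(Y,L)=\chi(c_1(Y)+2L)$, and in particular $\chi(K_Y)=1$. Put $\sigma_w=e^{wt/2}-e^{-wt/2}$
and $(\epsilon_0,\epsilon_1,\epsilon_2)=(-1,-1,1)$. By \eqref{eq:form} and \eqref{eq:pont},
\begin{equation}\label{eq:res}
\chi(K)=\sum_{i=0}^2\epsilon_i\Res_{t=0}\frac{e^{\kappa_it/2}\,dt}{\prod_{w\in W_i}\sigma_w}.
\end{equation}
Each summand is an even function of $\kappa_i$.

Let $N_i(\kappa)$ be the number of ways to write $\kappa$ as a combination of the $n+1$ entries of
$W_i$ with odd positive coefficients. Let $\kappa$ have the parity of the sum of $W_i$. Then
$N_i(\kappa)$ is zero below that sum, one at that sum, and larger than one above it. The three sums
are $n+a+1$, $n+2a$ and $n+a$.

\begin{lemm}\label{lemm:count}
If $K\equiv c_1(X)\bmod2\Lambda$, then
\[
\chi(K)=N_2(|\kappa_2|)-N_0(|\kappa_0|)-N_1(|\kappa_1|).
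\]
Likewise, on $P_b$ we have $\chi(K)=N(|\kappa_+|)-N(|\kappa_-|)$ for $K\equiv c_1(P_b)\bmod 2$, where
$N$ is defined by the list $(1,\dots,1,b)$.
\end{lemm}

\begin{proof}
Write $K=c_1(X)+2u$ and $z=e^t$. Then \eqref{eq:res} is the residue at $z=1$ of
\[
\frac{1}{(1-z^{-1})^{n-1}}\left(\frac{z^{u_0}}{(1-z^{-1})(1-z^{a+1})}
+\frac{z^{u_1}}{(1-z^{-a-1})(1-z^{a})}+\frac{z^{u_2}}{(1-z^{-a})(1-z^{-1})}\right)\frac{dz}{z}.
\]
At an $(a+1)$th root of unity other than $1$, the residues of the first two terms cancel because
$u_0\equiv u_1\bmod(a+1)$. At an $a$th root of unity other than $1$, those of the last two cancel.
So $\chi(K)$ is minus the sum of the residues at $\infty$ and $0$. Expanding in geometric series, the
$i$th term contributes $\epsilon_iN_i(\kappa_i)$ at $\infty$ and $\epsilon_i(-1)^nN_i(-\kappa_i)$ at
$0$. The proof for $P_b$ is the same.
\end{proof}

To compare the three counts we use two operators. For $w>0$ and a continuous function $\psi$
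vanishing near $-\infty$, put
\[
\sS_w\psi(z)=w\sum_{j\ge0}\psi\big(z-(j+\tfrac12)w\big),\qquad
\sA_w\psi(z)=\int_{-1/2}^{1/2}\psi(z+wv)\,dv .
\]
All these operators commute with each other and preserve convexity, and $\sA_w\sS_w\psi'=\psi$. We have
$\sS_w\psi'\le\psi$ if $\psi'$ is convex, and $\sS_w\psi'(z)\ge\psi(z-w/2)$ if $\psi'$ is nondecreasing.
Let $\Phi(z)=\max(z,0)^n/n!$.

\begin{lemm}\label{lemm:convex}
Let $n\ge6$.
\begin{enumerate}
\item If $w<w'$, then
$\sS_w\Phi'-\sS_{w'}\Phi'\ge\frac{w'^2-w^2}{24}\,\sS_w\sS_{w'}\Phi^{(4)}\ge0$.
\item $\sS_a\sS_{a+1}\Phi''\le\sS_{4a/3}\Phi'$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The left side is $(\sA_{w'}-\sA_w)G$ with $G=\sS_w\sS_{w'}\Phi''$. Since $G''$ is convex,
\[
\frac{\partial}{\partial w}\sA_wG(z)=\int_0^{1/2}v\big(G'(z+wv)-G'(z-wv)\big)\,dv\ge\frac{w}{12}G''(z).
\]
Integrating from $w$ to $w'$ gives (1).

(2) Let $G=\sS_a\sS_{a+1}\sS_{4a/3}\Phi'''$, a convex function. The two sides are $\sA_{4a/3}G$ and
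$\sA_a\sA_{a+1}G$, and $\sA_a\sA_{a+1}G\ge\sA_a\sA_aG$. The kernels of $\sA_a\sA_a$ and $\sA_{4a/3}$ are
symmetric probability densities. So it suffices to compare their integrals against
$\max(v-a\xi,0)$ for $0\le\xi\le2/3$. These are $a(1-\xi)^3/6$ and $a(2-3\xi)^2/24$, and the difference is
$a\xi^2(3-4\xi)/24\ge0$.
\end{proof}

\begin{prop}\label{prop:todd}
Let $n\ge60$ and $n^3\le a\le(5/4)^n-1$. If $K\equiv c_1(X)\bmod 2\Lambda$, $K^n\ge0$ and $\chi(K)=1$, then
$K=\pm c_1(X)$.
\end{prop}

\begin{proof}
Put $z_i=|\kappa_i|/2$ and $z=z_2$. The inequality $K^n\ge0$ reads
\begin{equation}\label{eq:vol}
\frac{\Phi(z_0)}{a+1}+\frac{\Phi(z_1)}{a(a+1)}\le\frac{\Phi(z)}{a}.
\end{equation}
In particular $z_0\le(1+1/a)^{1/n}z$ and $z_1\le5z/4$.

The number of $k$-tuples of odd positive integers with sum $2v$ is $\binom{v+k/2-1}{k-1}$ for
$v\in k/2+\Z_{\geq 0}$. Its numerator is a product of $k-1$ factors with mean $v$, so it is at most
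$v^{k-1}/(k-1)!$. Let $g(v)$, for $v\in\Z$, be this count for $k=n$. Then
\begin{equation}\label{eq:g}
\Phi'-\tfrac{n}{24}\Phi'''\le g\le\Phi' .
\end{equation}
Indeed, $g(v)=\Phi'(v)\prod_{j<n/2}(1-j^2/v^2)$ for $v\ge n/2$, and $\sum_{j<n/2}j^2=n(n-1)(n-2)/24$, where
$j$ runs over positive integers. For $v<n/2$ the left side of \eqref{eq:g} is not positive. Summing over the
remaining coefficients gives
\[
aN_2=\sS_ag(z),\qquad (a+1)N_0\le\sS_{a+1}\Phi'(z_0),\qquad a(a+1)N_1\le\sS_a\sS_{a+1}\Phi''(z_1),
\]
where $N_i=N_i(|\kappa_i|)$.

By homogeneity, $\sS_w\Phi'(v)=\Phi(v)\,\Theta(w/v)$ for $v>0$, and $\Theta$ is nonincreasing by
Lemma~\ref{lemm:convex}(1). Put $w'=a+\frac12$. The bounds on $z_0$ and $z_1$ give $(a+1)z\ge w'z_0$ and
$4az/3\ge w'z_1$. Hence Lemma~\ref{lemm:convex}(2) and \eqref{eq:vol} give $a(N_0+N_1)\le\sS_{w'}\Phi'(z)$. With
Lemma~\ref{lemm:count} and \eqref{eq:g}, this yields
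\begin{equation}\label{eq:key}
a\chi(K)\ge\sS_a\Phi'(z)-\sS_{w'}\Phi'(z)-\tfrac n{24}\sS_a\Phi'''(z).
\end{equation}
Put $v=z-a/2$. We distinguish three cases. Note that $\Phi''\ge n^{n-2}$ on $[n^2,\infty)$.

\medskip
\noindent\underline{Case 1: $z\ge na/4$.}
We have
\[
\sS_a\sS_{w'}\Phi^{(4)}(z)\ge\Phi''(z-a-\tfrac14)\ge(1-4.04/n)^{n-2}\Phi''(z)\ge\Phi''(z)/100,
\]
and $\sS_a\Phi'''\le\Phi''$. By Lemma~\ref{lemm:convex}(1) and \eqref{eq:key},
$a\chi(K)\ge(a/100-n)\Phi''(z)/24>a$. This contradicts $\chi(K)=1$.

\medskip
\noindent\underline{Case 2: $z<na/4$ and $v\ge n^2$.}
For $a\le w\le w'$, put $v_j=z-(j+\frac12)w$. Then
\[
-\frac{\partial}{\partial w}\sS_w\Phi'(z)=\sum_{j\ge0}\Big((j+\tfrac12)w-\frac{v_j}{n-1}\Big)\Phi''(v_j).
\]
Since $v_j/(n-1)\le0.26a$, all terms are nonnegative, and the first is at least $0.24a\,\Phi''(v-\frac14)$.
Integrating, we find $\sS_a\Phi'(z)-\sS_{w'}\Phi'(z)\ge0.11a\,\Phi''(v)$. On the other hand,
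$\Phi'''(v-ja)\le e^{-3j}\Phi'''(v)$, so
\[
\tfrac n{24}\sS_a\Phi'''(z)\le\tfrac n{24}\cdot1.1a\,\Phi'''(v)\le0.05a\,\Phi''(v).
\]
So \eqref{eq:key} gives $\chi(K)>1$ again.

\medskip
\noindent\underline{Case 3: $v<n^2$.}
Here $|\kappa_2|<a+2n^2$, so $N_2=g(v)$. Also $|\kappa_1|<1.3a$, so $N_1=0$. We have
$|\kappa_0|<|\kappa_2|+1$, and the two have different parities by \eqref{eq:parity}. Thus
$|\kappa_0|\le|\kappa_2|-1$ and $N_0\le g(v-1)$. Now $g(v)=0$ for $v<n/2$, and $g(v)-g(v-1)>1$ for $v>n/2$.
Therefore $v=n/2$, and we may assume that $\kappa_2=n+a$. The congruences \eqref{eq:parity} and the bounds
just obtained give $\kappa_1=n$ and $\kappa_0=n-a-1$.
\end{proof}

\begin{prop}\label{prop:notnef}
In case {\rm(1)} of Theorem~\ref{theo:main2}, $K_Y$ is not nef.
\end{prop}

\begin{proof}
If $K_Y$ is nef, then $K_Y=\pm c_1(X)$ by Proposition~\ref{prop:todd}. Put $h=a+1-n$. In the sum
\[
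3p_1K_Y^{n-2}-K_Y^n=\sum_i\gamma_i\kappa_i^{n-2}(3q_i-\kappa_i^2),
\]
the terms with $i=2,0,1$ are at least $(2a-2n-1)(a+n)^{n-2}$, $-(2a+2n+2)h^{n-2}$ and $-h^{n-2}$, respectively.
Moreover $(a+n)^{n-2}\ge h^{n-2}\big(1+(n-2)(2n-1)/a\big)$. So the sum is at least
$h^{n-2}\big((n-2)(2n-1)-4n-4\big)>0$, contrary to Theorem~\ref{theo:miyaoka}.
\end{proof}

\section{Classification in even dimensions}\label{sec:even}

Let $Y$ be as in Theorem~\ref{theo:main2}. In both cases $K_Y$ is not nef. By Proposition~\ref{prop:contr},
there is a blow-down $Y\to Y'$, for which we use the notation of Lemma~\ref{lemm:blowdown}.

\begin{lemm}\label{lemm:three}
Up to sign, $y$ is $D_1$, $D_2$ or $(a+1,0,\pm a)$. The lattice $\lambda^\perp$ is given by $u_0=u_1$, $u_1=u_2$
or $u_0=\pm u_2$, respectively.
\end{lemm}

\begin{proof}
Since $y_l=0$, the integer $m_i$ divides $y_i$ and $m_j$ divides $y_j$. Put $U=sy_i$ and $V=ry_j$. By
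\eqref{eq:lambda} and $y\cdot\lambda=-1$, there is a positive integer $\tau$ with
\begin{equation}\label{eq:thue}
|U|=\tau m_is^n,\qquad |V|=\tau m_jr^n,\qquad |U-V|=\gcd(r-s,m),
\end{equation}
and $UV$ has the sign of $-\gamma_i\gamma_j$. As $E$ is a $\CP^1$-bundle over $Z$, the class $p_1(E)$ is pulled
back from $Z$. Hence $(p_1(Y)-y^2)\,y\,L^{n-3}=0$ for $L=re_i+se_j$. Together with \eqref{eq:lambda}, this gives
\begin{equation}\label{eq:p1}
q_is^2-q_jr^2=U^2-V^2 .
\end{equation}
Note that $q_i,q_j\le2(a+1)^2$. We go through the three pairs.

For $(i,j)=(0,1)$ we have $UV<0$, so $\tau(s^n+ar^n)=\gcd(r-s,a+1)$. This forces $\tau=1$ and $r=s=\pm1$, and
$y=\pm D_1$.

For $(i,j)=(0,2)$ we have $\tau=1$ and $|(a+1)s^n-ar^n|=1$. If $|r|=|s|=1$, we obtain the third class. Otherwise
$|r|>|s|$ and $a(r^n-s^n)\le s^n+1$, so $|s|\ge a$ and $|r|<2|s|$. Then \eqref{eq:p1} gives
$as^n\le8(a+1)^2s^2$, which is false.

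For $(i,j)=(1,2)$ we have $\tau|(a+1)s^n-r^n|=\gcd(r-s,a)$. If $|r|=|s|=1$, then $r=s$, $\tau=1$ and $y=\pm D_2$.
Suppose that $R=\max(|r|,|s|)\ge2$. In case (1) of the theorem, \eqref{eq:p1} gives $R^n\le2(a+1)^2R^2$. So
$2^{n-3}\le(25/16)^n$, which is false. In case (2), the nonzero integer $|(ks)^n-r^n|$ is at least
$|ks|^{n-1}+|r|^{n-1}>|r-s|$, and this contradicts \eqref{eq:thue}.
\end{proof}

Write $c_1(Y)=(\kappa_0,\kappa_1,\kappa_2)$. If the third class occurs with the minus sign, we replace the
coordinate $u_2$ by $-u_2$ in the next lemma. This does not affect \eqref{eq:res}.

\begin{lemm}\label{lemm:adj}
Write $y=\alpha e_i+\beta e_j$. Then $\kappa_i=\beta+\varepsilon(n-1)$ and $\kappa_j=\alpha+\varepsilon(n-1)$ for
one sign $\varepsilon$.
\end{lemm}

\begin{proof}
The class $c_1(Y)+y=c_1(Y')$ lies in $\lambda^\perp$, so $\kappa_i+\alpha=\kappa_j+\beta$. Put
$\nu=\kappa_i-\beta=\kappa_j-\alpha$. It is odd by \eqref{eq:parity}. In each of the three cases,
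\[
\epsilon_i\prod_{w\in W_i}\sigma_w=\sigma_1^{n-1}\sigma_\alpha\sigma_{\beta-\alpha},\qquad
\epsilon_j\prod_{w\in W_j}\sigma_w=\sigma_1^{n-1}\sigma_\beta\sigma_{\alpha-\beta}.
\]
Therefore \eqref{eq:res} gives
\[
\chi(\cO_E)=\chi(c_1(Y))-\chi(c_1(Y)-2y)=\Res_{t=0}\frac{e^{\nu t/2}\,dt}{\sigma_1^{n-1}}
=\binom{(\nu+n-3)/2}{n-2}.
\]
The cohomology of $Z$ is a summand of that of $Y$, so it has type $(p,p)$ and $\chi(\cO_E)=\chi(\cO_Z)=1$. Hence
$\nu=\pm(n-1)$.
\end{proof}

\begin{lemm}\label{lemm:c1}
We have $y=\pm D_1$ or $y=\pm D_2$. Put $b=a$ or $b=a+1$ accordingly. Then the rational cohomology ring, the lattice
$H^2$ and the $\hat A$-class of $Y'$ are those of $P_b$, and $c_1(Y')=\pm(n-b,n+b)$.
\end{lemm}

\begin{proof}
Suppose that $y$ is the third class of Lemma~\ref{lemm:three}. By Lemma~\ref{lemm:adj}, $(|\kappa_0|,|\kappa_2|)$ is
$(a+n-1,a+n)$ or $(a-n+1,a-n+2)$. Since $\chi(c_1(Y))=1$, Lemma~\ref{lemm:count} excludes the second pair, and for
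the first it gives $N_1(|\kappa_1|)=0$. So $|\kappa_1|<n+2a$. We may assume that $\kappa_2=n+a$. By
\eqref{eq:parity}, $\kappa_1$ is $n$ or $n-2a$, so it is congruent to $n$ or $n+2$ modulo $a+1$. But
$\kappa_1\equiv\kappa_0\equiv\pm(n-2)$ modulo $a+1$, and $a\ge5n$. This is a contradiction.

So $y=\pm D_1$ or $\pm D_2$, and Lemma~\ref{lemm:blowdown} identifies the ring and the lattice of $Y'$ with those of
$P_b$. The equality $\chi(Y',L)=\chi(Y,L)$ for $L\in\lambda^\perp$ gives
\[
\int_{Y'}e^L\hat A(Y')=\int_Ye^{L-y/2}\hat A(Y)\qquad(L\in\lambda^\perp\otimes\Q).
\]
Replacing $L$ by $-L$ shows that the sign of $y$ is immaterial here. The same formula holds for $X\to P_b$. Hence
$\hat A(Y')=\hat A(P_b)$.

The class $c_1(Y')=c_1(Y)+y=(\kappa_-,\kappa_+)$ is congruent to $c_1(P_b)$ modulo $2$. So
$\kappa_+\equiv\kappa_-\bmod2b$, and $N(|\kappa_+|)-N(|\kappa_-|)=1$ by Lemma~\ref{lemm:count}. By
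Lemma~\ref{lemm:adj}, we have $|\kappa_-|\le n+b-2$ if $b=a$, and $|\kappa_+|\le n+b$ if $b=a+1$. In both cases it
follows that $|\kappa_+|=n+b$ and $|\kappa_-|<n+b$. The congruence now determines $\kappa_-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main2}]
Changing the sign of the isomorphism on $H^2$ if necessary, we assume that $c_1(Y')=(n-b,n+b)$.

We first show that $K_{Y'}$ is not nef. Put $J_k=(b+n)^k-(b-n)^k$. Then $K_{Y'}^n=J_n/b$ and
$p_1(Y')K_{Y'}^{n-2}=(n+b^2)J_{n-2}/b$. Since $b\ge5n$, we have
\[
J_n\le\tfrac n{n-2}(b+n)^2J_{n-2}<3b^2J_{n-2}.
\]
So the inequality of Theorem~\ref{theo:miyaoka} fails, and $Y'$ has an extremal contraction.
Proposition~\ref{prop:contr} applies to it.

Suppose that it is a blow-down. The argument for \eqref{eq:lambda} and \eqref{eq:thue}, with the two coordinates
$x_-,x_+$ and with $m=b$, $m_i=m_j=1$, gives coprime nonzero integers $r,s$ with
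$\tau|s^n-r^n|=\gcd(r-s,b)$. Then $|r|\ne|s|$, and so $|s^n-r^n|>|r-s|$. This is impossible.

Thus $Y'\to M$ is a conic bundle. The form $(u_+^n-u_-^n)/b$ vanishes on the classes pulled back from $M$, so the
class of a fiber is proportional to $x_++x_-$ or to $x_+-x_-$. The primitive integral multiple of $x_++x_-$ has
anticanonical degree at least $n>2$. Hence a fiber has the primitive class $(x_+-x_-)/b$, and no fiber is singular.
The class $be_+$ has degree one on the fibers, so $Y'=\CP(\cE)$ for a bundle $\cE$ of rank two on $M$.

The Picard group of $M$ is generated by $H=(1,1)$. From $H^{n-1}\cdot be_+=1$ we get $H^{n-1}=1$ on $M$. Since $n-1$
is odd, $H$ is ample. The relative anticanonical class $T$ has degree two on the fibers, and $T^2$ is pulled back
from $H^4(M;\Q)=\Q H^2$. Hence $T=(-b,b)$ and $c_1(M)=nH$. A projective manifold of dimension $n-1$ whose first Chern
class is $n$ times an ample class is $\CP^{n-1}$ \cite{KO}. So $M=\CP^{n-1}$.

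It remains to locate $Z$. By \eqref{eq:form},
\[
H^{n-2}\cdot Z=-y^2H^{n-2}=1,\qquad
TH^{n-3}\cdot Z=-y^2TH^{n-3}=\begin{cases}-b&\text{if }b=a,\\ \phantom{-}b&\text{if }b=a+1.\end{cases}
\]
Since $b_2(Z)=1$, the class $H$ is ample on $Z$. So $Z$ maps finitely and birationally, hence isomorphically, onto a
hyperplane $\Pi$. It is a section of $\CP(\cE|_\Pi)$ with normal bundle $\cO(\mp b)$. Thus $\cE|_\Pi$ is an extension
of two line bundles whose degrees differ by $b$, and it splits because $\dim\Pi\ge2$. By Horrocks' theorem
\cite[Chapter I, 2.3.2]{OSS}, a bundle on a projective space of dimension at least three splits if its restriction
to a hyperplane splits. Therefore $Y'\cong P_b$.

If $b=a$, then $Z$ is the negative section over $\Pi$, and $Y\cong X^n_a$ by definition. If $b=a+1$, then $Z$ is a
section over $\Pi$ disjoint from the negative one. It extends to such a section over $\CP^{n-1}$, because
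$H^0(\CP^{n-1},\cO(b))\to H^0(\Pi,\cO(b))$ is onto. The second description of $X^n_a$ in
Section~\ref{sec:prelim} gives $Y\cong X^n_a$.
\end{proof}

\begin{rema*}
The upper bound on $a$ in Theorem~\ref{theo:main2}(1) is used in Proposition~\ref{prop:todd} to keep $|\kappa_1|$ close
to $|\kappa_2|$ when $K^n\ge0$. Without it, our estimates do not decide whether $\chi(K)=1$ has further integral
solutions with $K^n\geq 0$. It would be interesting to know whether $X^n_a$ has a unique K\"ahler structure for every
$n\ge3$ and all large $a$.
\end{rema*}

\end{document}
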